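\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Duan's rule for Schubert classes by one induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan's rule computes the products of Schubert classes in a flag manifold $G/H$
by applying a triangular operator to sums over subwords. We observe that the
recursion defining this operator agrees, term by term, with the Leibniz rule
for integration along the fibres of a $2$-sphere bundle. The rule then follows
from the Bruhat decomposition by one induction, with no use of Bott--Samelson
spaces or of their cohomology rings.

\begin{description}
\item 2020 Mathematics Subject Classification: 14N15 (14M15).
\item Key words and phrases: Schubert classes, Cartan numbers, Leibniz rule
\end{description}
\end{abstract}

\section{Introduction}

Consider a flag manifold $G/H$, where the Lie group $G$ is compact and
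connected and $H$ is the centralizer of a one-parameter subgroup. Write
$W'\subseteq W$ for the Weyl groups of $H$ and $G$, $l$ for the length
function, and $\overline W$ for the set of shortest representatives of the
cosets $wW'$. The Schubert varieties $X_w(H)$, $w\in\overline W$, give a basis
of the integral homology of $G/H$. The members $P_w(H)\in H^{2l(w)}(G/H)$ of
the dual basis are the \textsl{Schubert classes}. Thus the cohomology ring is
determined by the integers
\[
a_{u,v}^w=\langle P_u(H)P_v(H),[X_w(H)]\rangle,\qquad l(w)=l(u)+l(v).
\]

Duan [Du$_2$] expressed all of these integers through the Cartan numbers of
$G$. His proof pulls the Schubert classes back to a Bott--Samelson resolution
of $X_w$. It therefore has three tasks: to present the cohomology ring of the
resolution, to compute its integration map, and to identify the pulled-back
classes. The later treatments [W], [DZ] also go through the resolution, and
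[BR] develops an algebraic counterpart of it in terms of nil-Hecke algebras.

The purpose of this note is to prove Duan's formula, for every $G/H$, without
performing any of these tasks. Apart from the basic structure of reductive
groups, we use only the Bruhat decomposition, which is needed to state the
formula, together with the Leray--Hirsch theorem and fibre integration for a
bundle of $2$-spheres.

\section{Main result}

\textbf{2.1. Cartan numbers.} Fix a maximal torus $T\subseteq H$ and a
$W$-invariant inner product on its Lie algebra $L(T)$. Choose the positive
chamber so that its closure contains a generator of the one-parameter subgroup
defining $H$. As in [Du$_2$], the root system $\Phi$ lies in $L(T)$: its
elements are the coroots $\beta=\alpha^\vee$, where $\alpha$ runs over the
roots of $G$ regarded as characters of $T$ (see the Example below). Let
$\Delta\subset\Phi$ be the simple system, and let
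$\sigma_\beta(y)=y-\alpha(y)\beta$ be the reflection along $\beta$. The
\textsl{Cartan numbers} are
\[
\gamma\circ\beta=2(\gamma,\beta)/(\beta,\beta)=\alpha(\gamma),\qquad
\beta=\alpha^\vee,\ \gamma\in\Phi .
\]
To a reduced word $w=\sigma_{\beta_1}\cdots\sigma_{\beta_k}$,
$\beta_i\in\Delta$, we attach the $k\times k$ matrix $A_w$ with entries
$a_{i,j}=-\beta_i\circ\beta_j$ for $i<j$, and $0$ elsewhere. For
$L=\{i_1<\dots<i_r\}\subseteq\{1,\dots,k\}$ write
\[
\sigma_L=\sigma_{\beta_{i_1}}\cdots\sigma_{\beta_{i_r}},\qquad
x_L=x_{i_1}\cdots x_{i_r}.
\]

\textbf{2.2. The triangular operators.} A strictly upper triangular
$k\times k$ matrix $A=(a_{i,j})$ defines a linear functional $T_A$ on the
homogeneous polynomials of degree $k$ in $x_1,\dots,x_k$. For $k=0$ it is the
identity on constants. For $k\geq1$ let $A'$ be the upper left block of size
$k-1$, put $\lambda=\sum_{i<k}a_{i,k}x_i$, and set
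\[
T_A(h\,x_k^r)=
\begin{cases}
0,& r=0,\\
T_{A'}(h\,\lambda^{r-1}),& r\geq1,
\end{cases}
\tag{2.1}
\]
for $h$ of degree $k-r$ in $x_1,\dots,x_{k-1}$. When $k=1$ this reads
$T_A(x_1)=1$, so $T_A$ is the operator of [Du$_2$, Definition 2].

\bigskip

\textbf{2.3. The formula.} We shall prove the following.

\medskip

\textbf{Theorem} (Duan). \textsl{Let $u,v,w\in\overline W$ satisfy
$l(w)=l(u)+l(v)$. For any reduced word of $w$,}
\[
a_{u,v}^w=T_{A_w}\Bigg[
\Big(\sum_{|L|=l(u),\ \sigma_L=u}x_L\Big)
\Big(\sum_{|L|=l(v),\ \sigma_L=v}x_L\Big)\Bigg].
\]

\textbf{Example.} Take the quadric threefold $SO(5)/(SO(2)\times SO(3))$. Let
$\beta_1$ and $\beta_2$ be the coroots of the short and the long simple root,
respectively. For $w=\sigma_{\beta_1}\sigma_{\beta_2}$ and
$u=v=\sigma_{\beta_2}$ the Theorem gives
$a_{u,v}^w=T_{A_w}(x_2^2)=-\beta_1\circ\beta_2=2$, the degree of the quadric.
The transposed Cartan number would give $1$, so the reading of $\Phi$ in
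\textbf{2.1} is forced. In terms of the simple characters $\alpha_i$ one has
$a_{i,j}=-2(\alpha_j,\alpha_i)/(\alpha_i,\alpha_i)$.

\bigskip

\textbf{2.4. Arrangement of the paper.} Section 3 proves a Leibniz rule for
sphere bundles, and Section 4 describes the sphere bundle belonging to a
simple reflection. The induction is in Section 5. Sources and earlier proofs
are discussed in Section 6.

The method is to remove the last letter of $w$. On the polynomial side this
brings in powers of $\lambda$, and on the cohomological side it brings in the
same powers of a class of degree $2$. We allow any number of factors from the
start, so that these new factors are covered by the inductive hypothesis.

\section{Preliminaries in topology}

The Theorem is an equality of integers, so we may use real coefficients. From
now on $H^*$ denotes real cohomology in even degrees, a commutative ring.

Let $\pi:E\to M$ be a smooth $2$-sphere bundle with structure group $SO(3)$
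over a closed manifold. Let $e\in H^2(E)$ be the Euler class of the tangent
bundle along the fibres, and let $\pi_!$ be integration along the fibres. Put
\[
\partial=\pi^*\pi_!:H^{*}(E)\to H^{*-2}(E).
\]

\textbf{Lemma 3.1.} \textsl{For $z_1,\dots,z_m\in H^*(E)$,}
\[
\partial(z_1\cdots z_m)=\sum_{\emptyset\neq J\subseteq\{1,\dots,m\}}
(-e)^{|J|-1}\prod_{j\in J}\partial z_j\prod_{j\notin J}z_j .
\]

\textbf{Proof.} Put $R=\pi^*H^*(M)$. The operator $\partial$ is $R$-linear by
the projection formula, with $\partial1=0$ and $\partial e=\chi(S^2)=2$. Since
$1,e$ restrict to a basis on each fibre, the Leray--Hirsch theorem gives
$H^*(E)=R\oplus Re$. The fibrewise antipodal map fixes $R$ and sends $e$ to
$-e$. Its invariants are therefore exactly $R$, and so $e^2\in R$.

Both sides of the asserted formula are $R$-linear in each $z_j$, so we may
assume that each $z_j$ is $1$ or $e$. Say $e$ occurs $n$ times. If $n=0$ both
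sides vanish. Otherwise the right side is
\[
\sum_{r=1}^n\binom nr(-1)^{r-1}2^r\,e^{n-1}=\big(1-(-1)^n\big)e^{n-1}.
\]
This equals $\partial(e^n)$, because $e^2\in R$. \hfill$\square$

\section{Geometry from the Bruhat decomposition}

\textbf{4.1. Schubert varieties.} Let $K$ be the complexification of $G$, and
$B\supset T$ the Borel subgroup of the positive roots. For a parabolic
subgroup $Q\supseteq B$ with Weyl group $W_Q$, the Bruhat decomposition says
the following ([B, \S14 and \S21]).

\begin{quote}
\textsl{The $B$-orbits in $K/Q$ are the sets $BuQ/Q$, one for each coset
$uW_Q$. If $u$ is shortest in its coset, then $K/B\to K/Q$ maps
$BuB/B\cong\mathbb C^{l(u)}$ isomorphically onto $BuQ/Q$.}
\end{quote}

\noindent The Schubert varieties are the orbit closures. In $G/T=K/B$ we
denote them by $X_u$, and their dual classes by $P_u$.

We have $G/H=K/Q$ with $W_Q=W'$. The projection $p:G/T\to G/H$ thus sends
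$[X_u]$ to $[X_u(H)]$ if $u\in\overline W$. It sends every other $[X_u]$ to
$0$, as the dimension drops. Dually, $p^*P_u(H)=P_u$ for $u\in\overline W$,
whence
\[
a_{u,v}^w=\langle P_uP_v,[X_w]\rangle .\tag{4.1}
\]

\textbf{4.2. The sphere bundle of a simple reflection.} Let
$\beta=\alpha^\vee\in\Delta$ and $s=\sigma_\beta$, and let
$Q_\beta=B\cup BsB$. The projection $\pi:K/B\to K/Q_\beta$ is a
$G$-homogeneous bundle whose fibre $Q_\beta/B=\mathbb P^1$ is rotated by the
isotropy group $G\cap Q_\beta$. So Section 3 applies, and provides an operator
$\partial$ on $H^*(G/T)$ and a class $e\in H^2(G/T)$. All orientations are the
complex ones.

\medskip

\textbf{Lemma 4.1.} \textsl{For $z\in H^*(G/T)$, $u\in W$ and
$\gamma\in\Delta$,}
\begin{align*}
&(1)\quad \langle\partial z,[X_u]\rangle=
\begin{cases}
\langle z,[X_{us}]\rangle,& l(us)>l(u),\\
0,& l(us)<l(u);
\end{cases}\\
&(2)\quad \langle e,[X_{\sigma_\gamma}]\rangle=\gamma\circ\beta .
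\end{align*}

\textbf{Proof.} (1) The left side is $\langle\pi_!z,\pi_*[X_u]\rangle$. By
\textbf{4.1}, $\pi_*[X_u]=0$ if $l(us)<l(u)$. Otherwise $\pi_*[X_u]=[Z]$ with
$Z=\pi(X_u)$, and Fubini's theorem gives
$\langle\pi_!z,[Z]\rangle=\langle z,[\pi^{-1}Z]\rangle$. The closed variety
$\pi^{-1}Z$ is a $\mathbb P^1$-bundle over $Z$, hence irreducible of dimension
$l(u)+1$. It contains the cell $BusB/B$ of that dimension, so it is $X_{us}$.

(2) The tangent bundle along the fibres is a homogeneous line bundle, and $T$
acts on its fibre $L(Q_\beta)/L(B)$ at the base point with weight $-\alpha$.
The homomorphism $SL_2\to K$ belonging to $\gamma$ identifies $\mathbb P^1$
with $X_{\sigma_\gamma}$, and $\operatorname{diag}(t,t^{-1})$ acts on that
fibre by $t^{-\alpha(\gamma)}$. On the fibre of $\mathcal O(-1)$ at the base
point $[1:0]$ it acts by $t$. The restricted bundle is therefore
$\mathcal O(\alpha(\gamma))$, of degree $\gamma\circ\beta$. \hfill$\square$

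\section{Proof of the Theorem}

Let $w=\sigma_{\beta_1}\cdots\sigma_{\beta_k}$ be a reduced word of any
element of $W$. Call $L\subseteq\{1,\dots,k\}$ \textsl{reduced} if
$l(\sigma_L)=|L|$. Define a linear map
\[
\varphi:H^*(G/T)\to\mathbb R[x_1,\dots,x_k],\qquad
\varphi(z)=\sum_{L\ \mathrm{reduced}}\langle z,[X_{\sigma_L}]\rangle\,x_L .
\]
It takes classes of degree $2d$ to homogeneous polynomials of degree $d$. The
two sums in the Theorem are $\varphi(P_u)$ and $\varphi(P_v)$. By (4.1), the
Theorem is the case $(z_1,\dots,z_m)=(P_u,P_v)$ of the next statement.

\medskip

\textbf{Proposition 5.1.} \textsl{If $z_1,\dots,z_m\in H^*(G/T)$ are
homogeneous and their degrees add up to $2k$, then}
\[
T_{A_w}\big[\varphi(z_1)\cdots\varphi(z_m)\big]
=\langle z_1\cdots z_m,[X_w]\rangle .
\]

\textbf{Proof.} We use induction on $k$, for all $m$ at once. If $k=0$, the
$z_j$ are constants and both sides equal their product.

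Let $k\geq1$. Write $w'$ for the word with its last letter removed, and
$\varphi'$ for the corresponding map. Take $\partial$ and $e$ from
\textbf{4.2} with $\beta=\beta_k$. For $L\subseteq\{1,\dots,k-1\}$, the set
$L\cup\{k\}$ is reduced exactly when $L$ is reduced and
$l(\sigma_L\sigma_{\beta_k})>l(\sigma_L)$. Hence the two parts of Lemma 4.1
give, respectively,
\[
\varphi(z)=\varphi'(z)+x_k\,\varphi'(\partial z),\qquad
\varphi'(-e)=-\sum_{i<k}(\beta_i\circ\beta_k)\,x_i=\lambda .\tag{5.1}
\]
Expand the product of the $\varphi(z_j)$ by (5.1) and apply (2.1). With $J$
running over the nonempty subsets of $\{1,\dots,m\}$, we obtain
\begin{align*}
T_{A_w}\Big[\prod_j\varphi(z_j)\Big]
&=\sum_J T_{A_{w'}}\Big[\varphi'(-e)^{|J|-1}
\prod_{j\in J}\varphi'(\partial z_j)\prod_{j\notin J}\varphi'(z_j)\Big]\\
&=\sum_J\Big\langle(-e)^{|J|-1}\prod_{j\in J}\partial z_j
\prod_{j\notin J}z_j,\ [X_{w'}]\Big\rangle\\
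&=\langle\partial(z_1\cdots z_m),[X_{w'}]\rangle\\
&=\langle z_1\cdots z_m,[X_w]\rangle .
\end{align*}
The second equality is the inductive hypothesis, applied to $m+|J|-1$ classes
of total degree $2(|J|-1)+2k-2|J|=2k-2$. The third is Lemma 3.1, and the last
is Lemma 4.1(1). This proves the Proposition, and with it the Theorem.
\hfill$\square$

\section{Historical remarks}

\textbf{6.1. Proofs through Bott--Samelson spaces.} The Theorem and the
operators $T_A$ are due to Duan [Du$_1$], [Du$_2$]. The extension to several
Schubert classes, equivalent to Proposition 5.1, is [DZ, Theorem 2.4]. Willems
[W] obtained an equivariant version.

The proof in [DZ, \S3] is brief because it quotes three results: the
presentation of the cohomology of a Bott--Samelson space [BS], the
identification of $T_A$ with integration over that space
[Du$_1$, Proposition 2], and the formula for the pull-back of a Schubert class
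[Du$_2$, Lemma 5.1]. The quickest derivation of the third that we know is in
[GK, \S2]. It rests on the homology basis of sub-Bott--Samelson spaces, and on
the fact that each of these maps with degree one onto a Schubert variety or
else loses dimension.

None of these results is used or reproved above. Up to sign, $\varphi$ is a
polynomial lift of Duan's pull-back, and (5.1) has geometric counterparts in
the proofs of [Du$_2$, Lemmas 4.5 and 5.2]. But here $\varphi$ is only a linear
map into a polynomial ring. We never form a quotient in which it becomes
multiplicative, and we need no property of $T_A$ beyond its definition.

\bigskip

\textbf{6.2. Divided differences.} The operator $\partial$ is the divided
difference of [BGG] and [De] in its familiar push-pull form. Lemma 4.1 is
classical and has been given its usual proof. The case $m=2$ of Lemma 3.1 is
the twisted Leibniz rule, in the form found in [Du$_2$, (3.4)] and
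[Kn, Proposition 2].

The idea of computing structure constants by iterating the Leibniz rule is
also well established. See [P], the recurrence of [Kn], and the developments
of the nil-Hecke theory of Kostant and Kumar [KK] in [BR], [GZ] and [RZ]. The
nil-Hecke approach yields related formulae in greater generality. It relies on
the identification of equivariant cohomology, with its Schubert basis, as the
dual of an algebra of operators. Our argument needs neither that
identification, nor Borel's presentation of $H^*(G/T)$, nor the braid
relations among divided differences.

Goldin and Knutson [GK, \S1] remark that Duan's rule is analogous to the
formula $a_{u,v}^w=\partial_w(P_uP_v)$. What this note adds is the direct
comparison of (2.1) with Lemma 3.1, which turns that analogy into a proof.

\begin{center}
\textbf{References}
\end{center}

[B] A. Borel, Linear algebraic groups, second ed., Graduate Texts in Math.
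126, Springer, 1991.

[BGG] I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand, Schubert cells and
cohomology of the spaces $G/P$, Russian Math. Surveys 28 (1973), 1--26.

[BR] A. Berenstein and E. Richmond, Littlewood--Richardson coefficients for
reflection groups, arXiv:1012.1714.

[BS] R. Bott and H. Samelson, Applications of the theory of Morse to symmetric
spaces, Amer. J. Math. 80 (1958), 964--1029.

[De] M. Demazure, D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 53--88.

[Du$_1$] H. Duan, The degree of a Schubert variety, Adv. Math. 180 (2003),
112--133.

[Du$_2$] H. Duan, Multiplicative rule of Schubert classes, Invent. Math. 159
(2005), 407--436; arXiv:math/0306227.

[DZ] H. Duan and X. Zhao, On Schubert's problem of characteristics,
arXiv:1912.10745.

[GK] R. Goldin and A. Knutson, Schubert structure operators and $K_T^*(G/B)$,
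arXiv:1909.05283.

[GZ] R. Goldin and C. Zhong, Structure constants in equivariant oriented
cohomology of flag varieties, arXiv:2009.03466.

[KK] B. Kostant and S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a
Kac--Moody group $G$, Adv. Math. 62 (1986), 187--237.

[Kn] A. Knutson, A Schubert calculus recurrence from the noncomplex $W$-action
on $G/B$, arXiv:math/0306304.

[P] P. Pragacz, Multiplying Schubert classes, in: Topics in cohomological
studies of algebraic varieties, Birkh\"auser, 2005.

[RZ] E. Richmond and K. Zainoulline, Nil-Hecke rings and the Schubert
calculus, arXiv:2310.01167.

[W] M. Willems, Cohomologie et $K$-th\'eorie \'equivariantes des tours de Bott
et des vari\'et\'es de drapeaux. Application au calcul de Schubert,
arXiv:math/0311079.

\end{document}
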